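\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{One scattering event determines the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nonlinearity $h(|u|^2)u$ of a Schr\"odinger equation in two or three dimensions can be identified from one incoming wave and the outgoing wave that it produces. Fix any smooth real $h$ with $h(0)=0$, and take a generic $H^\infty$ incoming state whose solution scatters. Then every nonlinearity that yields the same outgoing state agrees with the given one at all amplitudes attained by the solution. No smallness, analyticity, sign or growth condition is imposed. The main ingredient is a Carleman estimate that is uniform in an unknown source term. We apply it at the moving peak of the solution to pass from each amplitude to slightly larger ones.
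\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse scattering problem for
\begin{equation}\label{nls}
i\partial_t u+\Delta u=F(u),\qquad (t,x)\in\R\times\R^d,\quad d\in\{2,3\}.
\end{equation}
Killip, Murphy, and Visan \cite{KMV,KMV2} proved that $F$ is determined by the scattering map on a ball of incoming states. The unknown here is a function of one real variable, while a single outgoing wave is already a function of $d$ variables. One may therefore ask whether one experiment is enough. We prove that generically it is.

\begin{definition}[Admissible]
A function $F:\C\to\C$ is \emph{admissible} if $F(u)=h(|u|^2)u$, where $h\in C^1([0,\infty);\R)$, $h(0)=0$, and $h'$ is locally Lipschitz. We call $F$ \emph{smooth} if in addition $h\in C^\infty([0,\infty))$.
\end{definition}

Let $Y=L^{2(d+2)/d}_{t,x}(\R\times\R^d)$. A \emph{scattering solution} is a solution $u\in C(\R;L^2)$ of \eqref{nls} that belongs to $Y\cap L^\infty_{t,x}$. Such a solution has asymptotic states $u_\pm\in L^2$, defined by
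\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2}=0,
\]
and it is uniquely determined by $u_-$. We write $D_F$ for the set of incoming states $u_-$ that occur, and $S_F(u_-)=u_+$ for the \emph{scattering map}.

When $F$ is smooth and $m\in\{4,5,\dots,\infty\}$, the set $D_F\cap H^m$ is an open neighborhood of the origin in $H^m$; see Lemma~\ref{L:smooth}. Here $H^\infty=\bigcap_m H^m$ carries its Fr\'echet topology. Our main result applies throughout this open set, however large it is.

\begin{theorem}[One event determines the nonlinearity]\label{T}
Let $F$ be smooth and admissible, and let $m\in\{4,5,\dots,\infty\}$. There is a residual \textup{(}hence dense\textup{)} subset $\mathcal G$ of $D_F\cap H^m$ with the following property. Let $u_-\in\mathcal G$ and let $u$ be the corresponding solution. If $\tilde F$ is any admissible nonlinearity with $u_-\in D_{\tilde F}$ and
\[
S_{\tilde F}(u_-)=S_F(u_-),
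\]
then
\begin{equation}\label{conclusion}
\tilde F(z)=F(z)\qtq{for all}|z|\leq\|u\|_{L^\infty_{t,x}}.
\end{equation}
In particular, the two solutions coincide.
\end{theorem}

The set $\mathcal G$ does not depend on $\tilde F$, and $\tilde F$ need not be close to $F$ or obey any a priori bound. The range in \eqref{conclusion} is optimal, because $F$ can be altered at larger amplitudes without affecting $u$. This range can be made as large as we wish; see Proposition~\ref{P:gauss}.

Theorem~\ref{T} rests on a second result, in which genericity is replaced by an explicit condition. For a nonzero smooth scattering solution, put
\[
\rho=|u|^2\qtq{and}M(t)=\max_x\rho(t,x).
\]
For $0<\lambda<\max M$, let
\begin{equation}\label{tpm}
t_-(\lambda)=\inf\{t:M(t)>\lambda\}\qtq{and}t_+(\lambda)=\sup\{t:M(t)>\lambda\}.
\end{equation}

\begin{definition}[Nondegenerate]
A time $t$ is \emph{regular} if $\rho(t,\cdot)$ attains its maximum at exactly one point, and at that point $\det\nabla_x^2\rho\neq0$ and $\partial_t\rho\neq0$. The solution $u$ is \emph{nondegenerate} if for each $0<\lambda<\max M$, at least one of the two times $t_\pm(\lambda)$ is regular.
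\end{definition}

\begin{theorem}[From weak fields to strong fields]\label{T:nd}
Let $F$ be smooth and admissible, and let $u$ be a nondegenerate scattering solution with $u_-\in H^\infty$. Let $\tilde F$ be admissible and equal to $F$ in some neighborhood of $0$. If $u_-\in D_{\tilde F}$ and $S_{\tilde F}(u_-)=S_F(u_-)$, then \eqref{conclusion} holds.
\end{theorem}

Nondegeneracy holds for generic data, and also for every sufficiently narrow Gaussian of a given height. If $u$ is observed in the exterior of a ball, and not only at infinity, then the hypothesis near $0$ is unnecessary (Corollary~\ref{C:ext}). For scattering data it cannot be dropped, and neither can the exceptional set in Theorem~\ref{T}. Both facts follow from the fixed points of the cubic scattering map found by Carles \cite{Carles}; see Proposition~\ref{P:invisible}. Our proof of Theorem~\ref{T} uses the translation invariance of $H^m$, and we do not know whether that theorem holds in the Schwartz topology.

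The recovery of a nonlinearity from scattering goes back to Morawetz and Strauss \cite{MorStr}. Power-type and analytic nonlinearities were treated in, for example, \cite{Weder,CarGal}. General nonlinearities were recovered for the wave equation in \cite{SBUW}, and for \eqref{nls} in \cite{KMV,KMV2}. The last two papers allow rougher $h$ than we do; \cite{KMV} also allows complex $h$, and \cite{KMV2} allows all dimensions and dependence on $(t,x)$. Later work addresses stability \cite{ChenMurphy}, nonlocal nonlinearities \cite{CKMV}, and high-velocity data \cite{MasakiZhao}. Sun \cite{Sun} recovers the coefficient in $a(x)|u|^2u$ from the scattering map in a neighborhood of one large state. All of these uniqueness results take a limit along a family of incoming states, and no such limit is available from one state.

Single-measurement results for semilinear terms are known for parabolic and elliptic boundary value problems, under range, monotonicity or structural conditions \cite{PilantRundell,KLWZ}. We are not aware of an earlier one for the scattering problem for \eqref{nls} with a general nonlinearity.

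The idea behind Theorem~\ref{T:nd} is the following. Suppose that $f=\tilde h-h$ is known to vanish on $[0,\lambda]$. The difference $w$ of the two solutions satisfies
\[
(i\partial_t+\Delta)w=f(\rho)u+O(|w|),
\]
and equality of the scattering data forces $w$ to have compact support. At a regular time $t_-(\lambda)$, the source $f(\rho)u$ switches on at the tip of a space-time paraboloid. A model for it is $\varphi(t-|x|^2)$, with $\varphi$ supported in $[0,\infty)$. If $\Re\mu>0$ and $\zeta\cdot\zeta=-i\mu$, then $e^{-\mu t+\zeta\cdot x}$ solves the transposed free equation, and
\begin{equation}\label{model}
\iint e^{-\mu t+\zeta\cdot x}\varphi(t-|x|^2)\,dx\,dt=e^{-i/4}\bigl(\tfrac\pi\mu\bigr)^{d/2}\int_0^\infty e^{-\mu s}\varphi(s)\,ds.
\end{equation}
So the model source radiates unless $\varphi=0$, however flat or oscillatory $\varphi$ may be. We turn this into a Carleman estimate that is strong enough to absorb the term $O(|w|)$. It shows that $f$ vanishes a little beyond $\lambda$.

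The use of Carleman estimates in inverse problems with one measurement originates with Bukhgeim and Klibanov \cite{BK}. Testing against complex exponentials at a tip is the method used for the Helmholtz equation at corners in \cite{BPS} and at points of high curvature in \cite{BlastenLiu}. A paraboloid is a cone for the Schr\"odinger scaling, which explains the analogy. In our problem, however, the source may vanish to infinite order at the tip.

To deduce Theorem~\ref{T} we must also recover $F$ near $0$. We do this within a Baire category argument, by adding to $u_-$ two small, distant and nearly identical waves. Their difference consists of fast wave packets, to which we apply the high-velocity method of Enss and Weder \cite{EW}. The general idea of combining many probes in one input appears in \cite{HLO}. The added waves must be small in $H^m$, so they see only small amplitudes. The remaining amplitudes are reached through Theorem~\ref{T:nd}.

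Sections~\ref{S:prelim} and~\ref{S:direct} contain notation and the direct scattering theory. Section~\ref{S:reduction} derives Theorem~\ref{T:nd} from the Carleman estimate, Theorem~\ref{T:key}, which is proved in Section~\ref{S:key}. Section~\ref{S:generic} shows that nondegeneracy is generic, and Section~\ref{S:main} completes the proof of Theorem~\ref{T}. Gaussians, exterior measurements and invisible states are discussed in Section~\ref{S:special}.

\section{Preliminaries}\label{S:prelim}

The notation $A\lesssim B$ means $A\leq CB$, with subscripts recording any dependence of $C$ that we wish to stress. The $L^2$ inner product $\langle\cdot,\cdot\rangle$ is linear in its first entry, and the dot product on $\C^d$ is bilinear. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $|x|_1=\sum|x_j|$, and $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. We set
\[
P=i\partial_t+\Delta,\qquad \cD g(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}g(s)\,ds,\qquad X=L^\infty_tL^2_x\cap Y\cap L^{6/d}_tL^6_x,
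\]
and we let $Y'$ denote the dual of $Y$.

\begin{lemma}[Strichartz estimates]\label{L:str}
Let $z=e^{it\Delta}z_-+\cD g$ with $z_-\in L^2$ and $g\in Y'+L^1_tL^2_x$. Then $z\in C(\R;L^2)$, its asymptotic states are $z_-$ and
\[
z_+=z_--i\int_\R e^{-it\Delta}g(t)\,dt,
\]
and $\|z\|_X\lesssim\|z_-\|_{L^2}+\|g\|_{Y'+L^1_tL^2_x}$. If moreover $|g|\leq V|z|+|g_0|$, then
\begin{equation}\label{linear}
\|z\|_X\leq C\bigl(\|V\|_{L^{(d+2)/2}_{t,x}}\bigr)\bigl[\|z_-\|_{L^2}+\|g_0\|_{L^1_tL^2_x}\bigr].
\end{equation}
The analogous estimates hold on subintervals and backward in time.
\end{lemma}

For the first assertions, see \cite{KeelTao}. The estimate \eqref{linear} follows by H\"older's inequality, after dividing $\R$ into intervals on which the norm of $V$ is small.

We also need a weighted estimate of Kenig, Ponce, and Vega \cite[Lemma~2.1]{KPV}.

\begin{lemma}\label{L:KPV}
There is $\eps_0>0$ such that the following holds. Let $w\in C([a,b];L^2)$ solve $Pw=Vw+g$, where $V$ is complex-valued, $\|V\|_{L^1_tL^\infty_x}\leq\eps_0$, and $g\in L^1_tL^2_x$. Then, uniformly in $\theta\in\R^d$,
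\[
\sup_{t\in[a,b]}\|e^{\theta\cdot x}w(t)\|_{L^2}\lesssim\|e^{\theta\cdot x}w(a)\|_{L^2}+\|e^{\theta\cdot x}w(b)\|_{L^2}+\|e^{\theta\cdot x}g\|_{L^1_tL^2_x}.
\]
\end{lemma}

\section{Scattering solutions}\label{S:direct}

Consider a family of pairs $(F,u)$, with $F$ admissible and $u$ a scattering solution for $F$. We call the family \emph{bounded} if the solutions are bounded in $Y\cap L^\infty_{t,x}$ and, on each compact interval, the functions $h'$ are uniformly bounded and uniformly Lipschitz. For $u,v$ in such a family,
\begin{equation}\label{cubic}
\|u\|_{L^{d+2}_{t,x}}\lesssim1\qtq{and}|F(u)-F(v)|\lesssim(|u|^2+|v|^2)|u-v|.
\end{equation}
In particular $F(u)\in Y'$. Thus the states $u_\pm$ exist, and
\begin{equation}\label{duhamel}
u=e^{it\Delta}u_-+\cD F(u),\qquad u_+=u_--i\int_\R e^{-it\Delta}F(u(t))\,dt.
\end{equation}

\begin{lemma}\label{L:bounds}
In a bounded family, two solutions with the same nonlinearity satisfy $\|u-v\|_X\lesssim\|u_--v_-\|_{L^2}$. Furthermore,
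\begin{align}
\|u\|_X+\|\nabla u\|_X+\|\partial_tu\|_{L^\infty_tL^2_x}+\|u\|_{L^\infty_tH^2_x}&\lesssim\|u_-\|_{H^2},\label{H2}\\
\|(x+2it\nabla)u\|_{L^\infty_tL^2_x}&\lesssim\|xu_-\|_{L^2}.\label{J}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{linear} and \eqref{cubic}. Apply it with $v=0$, with $v$ a translate of $u$ in space or in time, and with the Galilean boost $v=e^{ix\cdot\xi-it|\xi|^2}u(t,x-2t\xi)$, whose incoming state is $e^{ix\cdot\xi}u_-$. Taking difference quotients gives all the bounds except the one in $L^\infty_tH^2_x$. That one then follows from the equation.
\end{proof}

By \eqref{H2}, interpolation and Sobolev embedding, a scattering solution with $u_-\in H^2$ is uniformly H\"older continuous on $\R\times\R^d$. Since it lies in $Y$,
\begin{equation}\label{decay}
u(t,x)\to0\qtq{as}|t|+|x|\to\infty.
\end{equation}
Hence $M$ is continuous, the times \eqref{tpm} are finite and distinct, and $M(t_\pm(\lambda))=\lambda$.

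\begin{lemma}[Weak continuity]\label{L:weak}
Let $(F_n,u_n)$ be a bounded sequence. Suppose that $h_n\to h$ in $C^1_{\rm loc}$ and that $u_{n,-}\rightharpoonup u_-$ weakly in $H^2$. Then $u_n$ converges locally uniformly to a scattering solution $u$ for $F$ with incoming state $u_-$. Moreover, $u$ obeys the same bound in $Y\cap L^\infty_{t,x}$, and $u_{n,+}\rightharpoonup u_+$ weakly in $L^2$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem and Fatou's lemma, every subsequence has a further subsequence that converges locally uniformly to some $u\in Y\cap L^\infty_{t,x}$. Along it, $F_n(u_n)$ is bounded in $Y'$ and converges pointwise, hence weakly, to $F(u)$. We may therefore pass to weak limits in \eqref{duhamel}. By Lemma~\ref{L:bounds}, the limit does not depend on the subsequence.
\end{proof}

Let $X^m$ be the space of $u\in C(\R;H^m)$ with $\partial_x^\beta u\in X$ for all $|\beta|\leq m$.

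\begin{lemma}\label{L:smooth}
Let $F$ be smooth and admissible, and let $4\leq m<\infty$. Then $D_F\cap H^m$ is open in $H^m$, and $u_-\mapsto u$ is a $C^1$ map from this set into $X^m$, with respect to real scalars. Its derivative sends $z_-$ to the solution of
\begin{equation}\label{linearized}
Pz=F_u(u)z+F_{\bar u}(u)\bar z
\end{equation}
with incoming state $z_-$. For each $t$, the map $z_-\mapsto z(t)$ is invertible on $H^m$.
\end{lemma}

\begin{proof}
As $F$ vanishes to third order at $0$, each term in $\partial^\beta F(u)$ is bounded by a product of at least three factors $|\partial^{\beta_j}u|$ with $\sum\beta_j=\beta$. The H\"older and Gagliardo--Nirenberg inequalities give the Moser estimate
\[
\sum_{|\beta|\leq m}\|\partial^\beta F(u)\|_{Y'(I)}\leq C(\|u\|_{L^\infty_{t,x}})\|u\|^2_{L^{d+2}_{t,x}(I)}\|u\|_{X^m(I)}
\]
on any time interval $I$. Given $u_-\in D_F\cap H^m$, solve \eqref{duhamel} in $X^m$ near $t=-\infty$, and continue over finitely many intervals on which the $L^{d+2}_{t,x}$ norm of $u$ is small. This shows that $u\in X^m$.

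In each of the products above, all factors but one have order at most $m/2\leq m-2$, and so lie in $L^\infty_{t,x}\cap L^{d+2}_{t,x}$. Place the top-order factor in $Y$, two others in $L^{d+2}_{t,x}$, and the rest in $L^\infty_{t,x}$. Applied to the first two differentials of $F$, this shows that $u\mapsto\cD F(u)$ is $C^1$ on $X^m$. It also shows that the differential has small norm on any interval where $\sum_{|\beta|\leq m}\|\partial^\beta u\|_{Y}$ is small. By subdivision, \eqref{linearized} is uniquely solvable in $X^m$ with data at any time, finite or infinite, and the differential of $u\mapsto u-\cD F(u)$ is invertible. The implicit function theorem finishes the proof.
\end{proof}

In particular, $D_F\cap H^\infty$ is open in $H^\infty$, and the corresponding solutions are smooth in $(t,x)$.

\section{Reduction to an inverse source problem}\label{S:reduction}

In this section $u$ and $\tilde u$ are scattering solutions for admissible $F$ and $\tilde F$, with $\tilde u_-=u_-\in H^2$ and $\tilde u_+=u_+$. We write $w=\tilde u-u$ and $f=\tilde h-h$. Define $V$ by $Vw=\tilde F(\tilde u)-\tilde F(u)$, with $V=0$ where $w=0$. Then
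\begin{equation}\label{w-eq}
Pw=f(\rho)u+Vw,\qquad|V|\lesssim|u|^2+|\tilde u|^2.
\end{equation}

\begin{lemma}\label{L:support}
If $f=0$ on $[0,\lambda]$ for some $0<\lambda<\max M$, then $w$ has compact support contained in $[t_-(\lambda),t_+(\lambda)]\times\R^d$.
\end{lemma}

\begin{proof}
The source $f(\rho)u$ vanishes for $t\leq t_-(\lambda)$ and for $t\geq t_+(\lambda)$. As $w_\pm=0$, the estimate \eqref{linear} shows that $w$ vanishes there as well.

By \eqref{decay}, we may choose $R$ so that $\rho<\lambda$ for $|x|>R$, and so that $V1_{\{|x|>R\}}$ has norm at most $\eps_0$ in $L^1_tL^\infty_x$ over $[t_-(\lambda),t_+(\lambda)]$. Apply Lemma~\ref{L:KPV} with $g=f(\rho)u+Vw1_{\{|x|\leq R\}}$. This gives $\sup_t\|e^{\theta\cdot x}w(t)\|_{L^2}\lesssim e^{R|\theta|}$ for every $\theta\in\R^d$. Sending $\theta$ to infinity in each direction shows that $w=0$ for $|x|>R$.
\end{proof}

We next describe the sources that appear near a peak. Let
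\[
\Pi=\{(s,x):|s|\leq\delta_0,\ |x|\leq r_0\}.
\]
Let $q$ be a real smooth function near $\Pi$ such that, on $\Pi$,
\begin{equation}\label{q}
q(s,0)=0,\qquad\nabla_xq(s,0)=0,\qquad\nabla_x^2q\geq2c\,\mathrm{Id},\qquad|\partial_sq|\leq\tfrac12
\end{equation}
for some $c>0$. Note that $q\geq c|x|^2$. Let $b$ be smooth, complex-valued and compactly supported in the interior of $\Pi$, with $b(0,0)\neq0$. For $\varphi\in L^2(\R)$, define
\begin{equation}\label{def:T}
(\cT\varphi)(s+q(s,x),x)=\frac{\varphi(s)b(s,x)}{1+\partial_sq(s,x)}\qtq{for}(s,x)\in\Pi,
\end{equation}
and set $\cT\varphi=0$ at all other points. Finally, let
\[
\|g\|_\tau=\bigl\|e^{-\tau t+2\sqrt\tau|x|_1}g\bigr\|_{L^2(\R\times\R^d)}.
\]

\begin{theorem}[Carleman estimate with an unknown source]\label{T:key}
Given $q$ and $b$, there is $\delta\in(0,\delta_0)$ with the following property. For each $R\geq r_0$, there are $C$ and $\tau_0$ such that
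\begin{equation}\label{carleman}
\tau^{1/4}\|w\|_\tau\leq C\|Pw-\cT\varphi\|_\tau
\end{equation}
for all $\tau\geq\tau_0$, all real-valued $\varphi\in L^2$ supported in $[0,\delta]$, and all $w\in L^2$ that have compact support in $\R\times\{|x|\leq R\}$ and satisfy $Pw\in L^2$.
\end{theorem}

No norm of $\varphi$ appears on the right of \eqref{carleman}; this is the essential point. We postpone the proof to Section~\ref{S:key} and first use the estimate.

\begin{proof}[Proof of Theorem~\ref{T:nd}]
Let $\lambda$ be the largest number in $(0,\max M]$ such that $f=0$ on $[0,\lambda]$, and suppose that $\lambda<\max M$. Both equations are invariant under time translation and under $u(t,x)\mapsto\bar u(-t,x)$. We may thus assume that $t_-(\lambda)=0$ and that this time is regular.

We first move the peak to the origin. Let $x_0$ be the maximum point of $\rho(0,\cdot)$. By the implicit function theorem, there is $\gamma\in C_c^\infty(\R;\R^d)$ with $\gamma(0)=x_0$ and $\nabla_x\rho(t,\gamma(t))=0$ for $t$ near $0$. Put
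\[
W(t,x)=e^{-i\gamma'(t)\cdot x/2}w(t,x+\gamma(t)),
\]
define $U$ from $u$ in the same way, and let $\varrho=|U|^2$. A computation gives
\[
PW=e^{-i\gamma'\cdot x/2}(Pw)(t,x+\gamma)+\bigl(\tfrac12\gamma''\cdot x-\tfrac14|\gamma'|^2\bigr)W.
\]
By Lemma~\ref{L:support}, $W$ has compact support. So \eqref{w-eq} yields
\begin{equation}\label{W-eq}
|PW-f(\varrho)U|\lesssim|W|.
\end{equation}

Next we write the source in the form \eqref{def:T}. Let $\Lambda(t)=\varrho(t,0)$. Then $\Lambda(0)=\lambda$, $\Lambda'(0)\neq0$, and $\Lambda(t)\leq\lambda$ for $t\leq0$. Hence $\Lambda'(0)>0$. Define $q$ near the origin by
\[
\varrho(s+q(s,x),x)=\Lambda(s),\qquad q(0,0)=0.
\]
Then $q(s,0)=0$ and $\nabla_xq(s,0)=0$, while $\nabla^2_xq(0,0)=-\nabla_x^2\varrho(0,0)/\Lambda'(0)$ is positive definite. Choose $\Pi$ so small that \eqref{q} holds and $\Lambda'>0$ on $[-\delta_0,\delta_0]$. Choose $b$ equal to $(1+\partial_sq)U(s+q,x)$ near the origin. With $\delta$ as in Theorem~\ref{T:key}, let
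\[
\varphi(s)=f(\Lambda(s))1_{[0,\delta]}(s).
\]
This function is real-valued, and $\cT\varphi=f(\varrho)U$ near the origin. The supports of $\cT\varphi$ and $f(\varrho)U$ are compact subsets of $\{t\geq0\}$ that can meet $\{t=0\}$ only at the origin; for the latter we use the uniqueness of the maximum point. Consequently, for some $\delta_1>0$,
\[
\cT\varphi=f(\varrho)U\qtq{on}\{t\leq\delta_1\}.
\]

Let $\chi(t)$ be a smooth cutoff equal to $1$ for $t\leq\delta_1$ and to $0$ for $t\geq2\delta_1$. The function $P(\chi W)-\cT\varphi$ lies in $L^2$ and has compact support. By \eqref{W-eq}, it is $O(|\chi W|)$ for $t\leq\delta_1$. Theorem~\ref{T:key} therefore gives
\[
\tau^{1/4}\|\chi W\|_\tau\lesssim\|\chi W\|_\tau+e^{-\tau\delta_1+C\sqrt\tau}.
\]
Absorbing the first term and letting $\tau\to\infty$, we find that $W=0$ for $t<\delta_1$. By \eqref{W-eq} and continuity, $f(\Lambda(t))=0$ for all small $t\geq0$. As $\Lambda'(0)>0$, this contradicts the choice of $\lambda$.
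\end{proof}

\section{Proof of Theorem~\ref{T:key}}\label{S:key}

Throughout this section,
\[
\tau\geq1,\qquad\mu=\tau+i\sigma,\qquad\alpha=\tfrac{d+1}4\leq1,\qquad r=Pw-\cT\varphi.
\]
For compactly supported $g$ and $\zeta\in\C^d$, let $\cL g(\mu,\zeta)=\iint e^{-\mu t+\zeta\cdot x}g\,dx\,dt$. Then
\begin{equation}\label{symbol}
p(\zeta)\,\cL w=\cL\cT\varphi+\cL r,\qtq{where}p(\zeta)=i\mu+\zeta\cdot\zeta.
\end{equation}
We will use \eqref{symbol} twice: on the zero set of $p$ to bound $\varphi$ by $r$, and then everywhere to bound $w$ by $\varphi$ and $r$.

For functions of one variable, write $\|g\|_{H^a_\tau}=\||\mu|^a\hat g(\sigma)\|_{L^2_\sigma}$. Put
\[
\varphi_\tau(s)=e^{-\tau s}\varphi(s)\qtq{and}\Phi=\langle\cdot\rangle^{-3}*|\widehat{\varphi_\tau}|.
\]
Since $|\tau+i\sigma'|\leq(1+|\sigma-\sigma'|)|\tau+i\sigma|$, Young's inequality gives
\begin{equation}\label{Phi}
\bigl\||\mu|^{-\alpha}\Phi\bigr\|_{L^2_\sigma}\lesssim\|\varphi_\tau\|_{H^{-\alpha}_\tau}.
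\end{equation}
Our first lemma is a variable-coefficient form of \eqref{model}.

\begin{lemma}\label{L:phase}
Suppose that $|\zeta|\leq9|\mu|^{1/2}$ and $|\Re\zeta|\leq9\tau^{1/2}$. Let $A(s)=\nabla_x^2q(s,0)$ and
\[
a(s)=\frac{b(s,0)}{\sqrt{\det A(s)}}\exp\Bigl(\frac{\zeta\cdot A(s)^{-1}\zeta}{2\mu}\Bigr).
\]
Then
\begin{align}
\bigl|(\tfrac\mu{2\pi})^{d/2}\cL\cT\varphi(\mu,\zeta)-\widehat{a\varphi_\tau}(\sigma)\bigr|&\lesssim|\mu|^{-1/2}\Phi(\sigma),\label{asym}\\
|\cL\cT\varphi(\mu,\zeta)|&\lesssim|\mu|^{-d/2}\Phi(\sigma).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu=\mu/|\mu|$ and $\eta=\zeta/|\mu|^{1/2}$. For $0<\eps\leq1$, define
\[
J(s,\eps)=\int e^{-\nu q_\eps(s,y)+\eta\cdot y}b(s,\eps y)\,dy,
\]
where
\[
q_\eps(s,y)=\eps^{-2}q(s,\eps y)=\int_0^1(1-\vartheta)\,y\cdot\nabla_x^2q(s,\vartheta\eps y)y\,d\vartheta.
\]
By \eqref{def:T} and a change of variables,
\begin{equation}\label{LT}
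\cL\cT\varphi(\mu,\zeta)=|\mu|^{-d/2}\int e^{-i\sigma s}\varphi_\tau(s)J(s,|\mu|^{-1/2})\,ds.
\end{equation}

We claim that $|\partial_s^j\partial_\eps J|\lesssim1$ for $j\leq3$, uniformly in $\eps$, $\nu$ and $\eta$. By hypothesis, $|\eta|\leq9$ and $|\Re\eta|\leq9\sqrt{\Re\nu}$. The exponential in $J$ is therefore bounded, since
\[
\Re(-\nu q_\eps+\eta\cdot y)\leq-c(\Re\nu)|y|^2+9\sqrt{\Re\nu}\,|y|\leq\tfrac{81}{4c}.
\]
Applying $\partial_s^j\partial_\eps$ replaces $b(s,\eps y)$ by a compactly supported amplitude $B$ that, together with its $y$-derivatives, is $O(\langle y\rangle^9)$. The region $|y|\leq2$ contributes $O(1)$, so after a smooth cutoff we may assume that $|y|\geq1$ on the support of $B$.

There we have $|\nabla_yq_\eps|\geq2c|y|$, and the $y$-derivatives of $q_\eps$ of order at least two are bounded. Hence the vector field $Z=\nabla_yq_\eps/|\nabla_yq_\eps|^2$ and all its derivatives are $O(|y|^{-1})$. Integrating by parts with $e^{-\nu q_\eps}=-\nu^{-1}Z\cdot\nabla e^{-\nu q_\eps}$ replaces $B$ by
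\[
\nu^{-1}\bigl[\diver(ZB)+(\eta\cdot Z)B\bigr],
\]
which gains a factor of $|y|^{-1}$. After thirteen steps the amplitude is $O(|y|^{-4})$, which is integrable. This proves the claim.

For fixed $\nu$ and $\eta$ we have $\Re\nu>0$. By dominated convergence, $J(\cdot,\eps)$ tends in $C^3$, as $\eps\to0$, to the Gaussian integral $(2\pi/\nu)^{d/2}a$. The claim now gives
\[
\|J(\cdot,\eps)-(2\pi/\nu)^{d/2}a\|_{C^3}\lesssim\eps
\]
with a uniform constant. Also $\|a\|_{C^3}\lesssim1$. Finally, any $g\in C^3$ supported in $[-\delta_0,\delta_0]$ satisfies $|\hat g(\sigma)|\lesssim\|g\|_{C^3}\langle\sigma\rangle^{-3}$, and so $|\widehat{g\varphi_\tau}|\lesssim\|g\|_{C^3}\Phi$. Both estimates now follow from \eqref{LT}.
\end{proof}

\begin{proposition}\label{P:source}
If $\delta$ is small enough in terms of $q$ and $b$, then
\[
\|\varphi_\tau\|_{H^{-\alpha}_\tau}\lesssim_R\|r\|_\tau\quad\text{for all large }\tau.
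\]
\end{proposition}

\begin{proof}
Let $\sigma\leq0$ and choose $\kappa=\kappa_1+i\kappa_2$ with $\kappa^2=-i\mu=\sigma-i\tau$. Then
\[
\kappa_1^2=\tfrac12(|\mu|+\sigma)\leq\tau\qtq{and}\kappa_2^2=\tfrac12(|\mu|-\sigma)\geq\tfrac12|\mu|.
\]
For $\omega\in\Sph$, the vector $\zeta=\kappa\omega$ satisfies $p(\zeta)=0$ and the hypotheses of Lemma~\ref{L:phase}. The function $a$ of that lemma becomes
\[
a_\omega(s)=b(s,0)(\det A(s))^{-1/2}\exp\bigl(-\tfrac i2\,\omega\cdot A(s)^{-1}\omega\bigr),
\]
which does not depend on $\mu$. By \eqref{symbol} and \eqref{asym},
\begin{equation}\label{null}
|\widehat{a_\omega\varphi_\tau}(\sigma)|\lesssim|\mu|^{d/2}|\cL r(\mu,\kappa\omega)|+|\mu|^{-1/2}\Phi(\sigma)\qtq{for}\sigma\leq0.
\end{equation}

To average in $\omega$, we use the trace estimate
\[
\|\hat g(k\omega)\|_{L^2_\omega}\lesssim_R|k|^{-\frac{d-1}2}\|g\|_{L^2},
\]
valid for real $k\neq0$ and $g$ supported in $\{|x|\leq R\}$. To see it, cover the sphere of radius $|k|$ by $2d$ graphs of bounded slope. On each graph, use Cauchy--Schwarz in the graph direction and Plancherel in the others.

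Let $r_\mu(x)=\int e^{-\mu t}r(t,x)\,dt$. Expand $e^{\kappa_1\omega\cdot x}$ in its Taylor series, and note that $|\kappa_1|^{|\beta|}|x^\beta|/\beta!\leq2^{-|\beta|}e^{2\sqrt\tau|x|_1}$. We obtain
\[
\|\cL r(\mu,\kappa\omega)\|_{L^2_\omega}\lesssim_R|\kappa_2|^{-\frac{d-1}2}\sum_\beta\frac{|\kappa_1|^{|\beta|}}{\beta!}\|x^\beta r_\mu\|_{L^2}\lesssim|\mu|^{-\frac{d-1}4}\|e^{2\sqrt\tau|x|_1}r_\mu\|_{L^2}.
\]
As $\frac d2-\frac{d-1}4=\alpha$, combining this with \eqref{null}, \eqref{Phi} and Plancherel yields
\begin{equation}\label{half}
\bigl\||\mu|^{-\alpha}\widehat{a_\omega\varphi_\tau}(\sigma)\bigr\|_{L^2(\Sph\times\{\sigma\leq0\})}\lesssim_R\|r\|_\tau+\tau^{-1/2}\|\varphi_\tau\|_{H_\tau^{-\alpha}}.
\end{equation}

It remains to bound the left side from below. Because $\varphi$ is real, $|\widehat{\varphi_\tau}|$ is even. Also, $|a_\omega(0)|$ is a positive number independent of $\omega$. So if $a_\omega$ were replaced by $a_\omega(0)$, the left side of \eqref{half} would equal $c_0\|\varphi_\tau\|_{H^{-\alpha}_\tau}$ for some $c_0=c_0(q,b)>0$.

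To estimate the error in this replacement, extend $a_\omega-a_\omega(0)$ from $[0,\delta]$ by constants to a Lipschitz function $e_\omega$ on $\R$. Then $|e_\omega|\lesssim\delta$ and $|e_\omega'|\lesssim1$. Multiplication by $e_\omega$ has norm $O(\delta+\tau^{-1})$ on $H^0_\tau$ and on $H^1_\tau$. By interpolation and duality, the same holds on $H^{-\alpha}_\tau$. The error is thus $O(\delta+\tau^{-1})\|\varphi_\tau\|_{H^{-\alpha}_\tau}$, with a constant independent of $R$. We conclude by taking $\delta$ small and then $\tau$ large.
\end{proof}

To divide by $p$ we use Malgrange's classical device (cf.\ \cite[Section~7.3]{Hormander}). For a function $g$ on $\C^d$, let
\[
\mathcal Mg(\zeta)=\sum_{j=1}^d\frac1{2\pi}\int_0^{2\pi}|g(\zeta+e^{i\vartheta}e_j)|\,d\vartheta,
\]
where $e_1,\dots,e_d$ is the standard basis.

\begin{lemma}\label{L:divide}
If $g$ is entire, then $(|p(\zeta)|+|\mu|^{1/2})|g(\zeta)|\lesssim\mathcal M(pg)(\zeta)$ for all $\zeta\in\C^d$.
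\end{lemma}

\begin{proof}
Fix $j$ and factor $p(\zeta+ze_j)=z^2+2\zeta_jz+p(\zeta)=(z-z_1)(z-z_2)$. The mean of $\log|p(\zeta+ze_j)|$ over $|z|=1$ is $\log\Gamma$, where
\[
\Gamma=\max(1,|z_1|)\max(1,|z_2|)\geq\max(|p(\zeta)|,|\zeta_j|).
\]
Subharmonicity of $\log|g|$ and Jensen's inequality give $\Gamma|g(\zeta)|\leq\mathcal M(pg)(\zeta)$. Finally, $|p(\zeta)|+|\zeta|\gtrsim|\mu|^{1/2}$, since $|\mu|\geq1$ and either $|\zeta|^2\geq\frac12|\mu|$ or $|p(\zeta)|\geq\frac12|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:key}]
By Proposition~\ref{P:source}, it is enough to show that
\begin{equation}\label{goal}
\|e^{-\tau t+\theta\cdot x}w\|_{L^2}\lesssim_R\tau^{-1/2}\|r\|_\tau+\tau^{-1/4}\|\varphi_\tau\|_{H^{-\alpha}_\tau}
\end{equation}
for each of the $2^d$ vectors $\theta\in\{\pm2\sqrt\tau\}^d$. Let $\zeta=\theta-i\xi$ with $\xi\in\R^d$. By Plancherel, the left side of \eqref{goal} is a constant multiple of $\|\cL w(\mu,\zeta)\|_{L^2_{\sigma,\xi}}$.

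If $|\xi|>4|\mu|^{1/2}$, then $|p(\zeta)|\geq|\xi|^2-12\tau-|\mu|\geq|\mu|$. If $|\xi|\leq4|\mu|^{1/2}$, then \eqref{upper} applies at all points within unit distance of $\zeta$. Thus \eqref{symbol} and Lemma~\ref{L:divide} give
\begin{equation}\label{three}
|\cL w|\lesssim|\mu|^{-\frac12}\mathcal M\cL r+|\mu|^{-\frac{d+1}2}\Phi(\sigma)1_{\{|\xi|\leq4|\mu|^{1/2}\}}+|\mu|^{-1}\mathcal M\cL\cT\varphi.
\end{equation}
We estimate the three terms in $L^2_{\sigma,\xi}$. The shifts in $\mathcal M$ correspond to multiplication by $\exp(e^{i\vartheta}x_j)$, which is bounded on $\{|x|\leq R\}$. So the first term contributes $O(\tau^{-1/2}\|r\|_\tau)$. By \eqref{Phi}, the second contributes at most a multiple of
\[
\bigl\||\mu|^{-\frac{d+2}4}\Phi\bigr\|_{L^2_\sigma}\lesssim\tau^{-1/4}\|\varphi_\tau\|_{H^{-\alpha}_\tau}.
\]

For the third term, fix $|x|\leq r_0$. For any test function $g$,
\[
\int e^{-\tau t}\cT\varphi(t,x)g(t)\,dt=\int\varphi_\tau(s)\,\bigl[e^{-\tau q}\,b\,g(s+q)\bigr]\,ds.
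\]
By \eqref{q}, the function in brackets has $H^1_\tau$ norm $\lesssim e^{-c\tau|x|^2}\|g\|_{H^1_\tau}$. By duality,
\[
\|e^{-\tau t}\cT\varphi(\cdot,x)\|_{H^{-1}_\tau}\lesssim e^{-c\tau|x|^2}\|\varphi_\tau\|_{H^{-1}_\tau}.
\]
Since $\alpha\leq1$, the third term in \eqref{three} contributes at most a multiple of
\[
\|e^{\theta\cdot x-c\tau|x|^2}\|_{L^2_x}\|\varphi_\tau\|_{H^{-1}_\tau}\lesssim\tau^{-d/4}\|\varphi_\tau\|_{H^{-\alpha}_\tau}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Generic solutions are nondegenerate}\label{S:generic}

In this section $F$ is smooth and admissible. Irregular times cannot be removed by perturbation: for example, one peak may overtake another. We show instead that, generically, $M$ takes different values at different irregular times. For this we need to perturb the solution independently at several points.

\begin{lemma}\label{L:jets}
Let $u_-\in D_F\cap H^\infty$, and let $(t_i,x_i)$ be finitely many distinct points. Then there is a solution of \eqref{linearized} with $z_-\in H^\infty$ for which the derivatives $\partial_x^\beta z(t_i,x_i)$, $|\beta|\leq2$, take any prescribed values.
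\end{lemma}

\begin{proof}
If not, some nonzero functional $\ell(z)=\Re\sum_{i,\beta}c_{i\beta}\partial^\beta z(t_i,x_i)$ vanishes on all such solutions. Let $n\leq2$ be the largest order that occurs in $\ell$, and say that it occurs for $i=1$. Choose $\chi\in C_c^\infty$ equal near $0$ to a homogeneous polynomial of degree $n$ with $\Re\sum_{|\beta|=n}c_{1\beta}\partial^\beta\chi(0)=1$. By Lemma~\ref{L:smooth}, we may take
\[
z(t_1,x)=\eps^n\chi\bigl(\tfrac{x-x_1}\eps\bigr).
\]
For small $\eps$, the points with $t_i=t_1$ contribute exactly $1$ to $\ell(z)$. We reach a contradiction by showing that the other points contribute $o(1)$ as $\eps\to0$.

Let $z^0=e^{i(t-t_1)\Delta}z(t_1)$. For $|\beta|\leq j$, unitarity and the dispersive estimate give
\[
\|\partial^\beta z^0\|_{L^2}\lesssim\eps^{n-j+\frac d2}\qtq{and}\|\partial^\beta z^0\|_{L^\infty}\lesssim\eps^{n-j+\frac d2}\bigl(\tfrac\eps{|t-t_1|}\bigr)^{\frac d2}.
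\]
In particular, $\partial^\beta z^0(t_i,x_i)\to0$ when $|\beta|\leq n$ and $t_i\neq t_1$. The coefficients in \eqref{linearized} and their spatial derivatives lie in $L^\infty_t(L^2_x\cap L^\infty_x)$. Using the better of the two bounds, we get
\[
\|F_u(u)z^0+F_{\bar u}(u)\overline{z^0}\|_{H^j}\lesssim\eps^{n-j+\frac{d+1}2}|t-t_1|^{-\frac12}.
\]
By Duhamel's formula and Gronwall's inequality, $\|z-z^0\|_{H^j}\lesssim\eps^{n-j+\frac{d+1}2}$ on bounded time intervals. We use this for $j=0$ and $j=4$. The Gagliardo--Nirenberg inequality then gives $\|\partial^\beta(z-z^0)\|_{L^\infty}\lesssim\eps^{n-|\beta|+\frac12}$, which tends to zero for $|\beta|\leq n$.
\end{proof}

\begin{proposition}\label{P:generic}
The incoming states of nondegenerate solutions form a residual subset of $D_F\cap H^\infty$.
\end{proposition}

\begin{proof}
Consider the maps
\begin{align*}
E_1(t,x,y)&=\bigl(\nabla\rho(t,x),\ \nabla\rho(t,y),\ \rho(t,x)-\rho(t,y)\bigr),&&x\neq y,\\
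E_2(t,x)&=\bigl(\nabla\rho(t,x),\ \partial_t\rho(t,x)\bigr),\\
E_3(t,x,\omega)&=\bigl(\nabla\rho(t,x),\ \nabla^2\rho(t,x)\omega\bigr),&&\omega\in\Sph.
\end{align*}
In each case the domain and the target have the same dimension. At an irregular time $t$, one of these maps has a zero with $\rho(t,x)=M(t)$.

Given $i,j\in\{1,2,3\}$, let $\mathcal C$ be the set of points in the product of the domains of $E_i$ and $E_j$ at which the two times $t,t'$ differ. Define
\[
E=\bigl(E_i(t,x,\dots),\ E_j(t',x',\dots),\ \rho(t,x)-\rho(t',x')\bigr):\mathcal C\to\R^{\dim\mathcal C+1}.
\]
If $u\neq0$ is degenerate, then one of these maps $E$ has a zero with $\rho(t,x)>0$. For a compact set $\mathcal K\subset\mathcal C$ and $n\geq1$, let $\mathcal Z$ be the set of $u_-$ for which $E$ has a zero in $\mathcal K$ with $\rho(t,x)\geq\frac1n$. This set is relatively closed. Countably many such sets cover the degenerate states, so it suffices to show that $\mathcal Z$ has empty interior.

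By Lemma~\ref{L:smooth}, $E$ is jointly $C^1$ in $u_-\in H^8$ and the point of $\mathcal C$. We claim that at each of the zeros under consideration, its differential in $u_-$ is onto, even when restricted to $H^\infty$. The variations of $\rho$ and $\partial_t\rho$ are
\[
2\Re(\bar uz)\qtq{and}-2\Im(\bar z\Delta u+\bar u\Delta z),
\]
and $u\neq0$ at all the points involved. Near each such point write $z=(a+ia')u$, with $a$ and $a'$ real. The first variation equals $2\rho a$, and $a'$ contributes $-2\diver(\rho\nabla a')$ to the second. By Lemma~\ref{L:jets}, the variations of $\rho$, $\nabla\rho$, $\nabla^2\rho$ and $\partial_t\rho$ at all of these points can be prescribed independently. This proves the claim.

Fix $u_-\in\mathcal Z$. Its zeros in $\mathcal K$ with $\rho\geq\frac1n$ form a compact set $\mathcal K_0$. There is thus a finite-dimensional real subspace $\mathcal V\subset H^\infty$ such that $E$ is a submersion on a neighborhood of $\{u_-\}\times\mathcal K_0$ in $(u_-+\mathcal V)\times\mathcal C$. Its zero set in this neighborhood is a $C^1$ manifold of dimension $\dim\mathcal V-1$, whose projection to $u_-+\mathcal V$ has measure zero. By compactness of $\mathcal K$, this projection contains every point of $\mathcal Z\cap(u_-+\mathcal V)$ close enough to $u_-$. Hence $u_-$ is not an interior point of $\mathcal Z$.
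\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:main}

For admissible $F$, write $K(\lambda)=(\lambda h(\lambda))'$, so that
\[
F_u(u)=K(|u|^2)\qtq{and}F_{\bar u}(u)=h'(|u|^2)u^2.
\]
We first show how two nearby incoming states reveal $K(|v|^2)$ along a solution $v$.

Fix a dense sequence $(t_j,\omega_j,y_j)$ in $\R\times\Sph\times\R^d$ in which the times $t_j$ are distinct. Let $\pi_j$ be the orthogonal projection onto $\omega_j^\perp$. For integers $N\geq2$, define the free waves
\[
Q_{N,j}(t)=e^{i(t-t_j)\Delta}\bigl[e^{iN\omega_j\cdot x}g_j\bigr],\qtq{where}g_j(x)=e^{-|x-y_j|^2/2}.
\]

\begin{lemma}\label{L:probe}
There is a sequence of Schwartz functions $\psi_N$ with the following property. Let $v_-$ be Schwartz, and let $\eps_N>0$ be such that $\eps_N\psi_N\to0$ in the Schwartz topology. Let $(F_N,v_N)$ and $(F_N,v_N')$ form a bounded family, with incoming states $v_-$ and $v_-+\eps_N\psi_N$, respectively. Suppose that $h_N\to h$ in $C^1_{\rm loc}$ along a subsequence, and let $v$ be the limiting solution from Lemma~\ref{L:weak}. Then for every $j$, along this subsequence,
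\begin{multline}\label{xray}
\frac{iN}{\eps_N}\bigl\langle v'_{N,+}-v_{N,+}-\eps_N\psi_N,\ Q_{N,j}(0)\bigr\rangle\\
\longrightarrow\frac{\sqrt\pi}2\int K(|v(t_j,x)|^2)e^{-|\pi_j(x-y_j)|^2}\,dx.
\end{multline}
\end{lemma}

\begin{proof}
We take $\psi_N=Q(0)$, where $Q=\sum_{j\leq J}Q_{N,j}$ and $J=J(N)\to\infty$ will be chosen below. The function $z=(v_N'-v_N)/\eps_N$ has incoming state $\psi_N$ and solves
\[
Pz=A_Nz+B_N\bar z,
\]
where $A_N$ and $B_N$ are the averages of $(F_N)_u$ and $(F_N)_{\bar u}$ over the segment from $v_N$ to $v_N'$. With $V=|v_N|+|v_N'|$, we have $|A_N|+|B_N|\lesssim V^2$. By Lemma~\ref{L:weak}, $A_N\to K(|v|^2)$ and $B_N\to F_{\bar u}(v)$ locally uniformly. The left side of \eqref{xray} equals
\begin{equation}\label{pairing}
N\iint(A_Nz+B_N\bar z)\overline{Q_{N,j}}\,dx\,dt.
\end{equation}

By \eqref{H2} and \eqref{J}, we have $\|\langle x/\langle t\rangle\rangle V\|_{L^2_x}\lesssim1$ and $\|V\|_{L^3_tL^\infty_x}\lesssim1$. The explicit formula for the evolution of a Gaussian gives
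\[
|Q_{N,j}(t,x)|\lesssim_j\langle t\rangle^{-1}\Bigl\langle\frac{x-2N(t-t_j)\omega_j}{\langle t\rangle}\Bigr\rangle^{-1}.
\]
Using $\langle a\rangle^{-1}\langle a-a'\rangle^{-1}\lesssim\langle a'\rangle^{-1}$, and then H\"older's inequality in time, we obtain
\begin{equation}\label{VQ}
\|VQ_{N,j}\|_{L^2_x}\lesssim_j\langle N(t-t_j)\rangle^{-1}\qtq{and}\|V^2Q_{N,j}\|_{L^1_tL^2_x}\lesssim_jN^{-2/3}.
\end{equation}
By \eqref{linear}, it follows that $\|z-Q\|_{L^\infty_tL^2_x}\lesssim_JN^{-2/3}$. So for $j\leq J$, replacing $z$ by $Q$ in \eqref{pairing} causes an error $O_J(N^{-1/3})$. Since the times $t_i$ are distinct, \eqref{VQ} shows that the terms $Q_{N,i}$ with $i\neq j$ contribute $O_J(N^{-1}\log N)$. The total error is therefore $\lesssim C_JN^{-1/3}$, where $C_J$ depends only on $J$ and the implicit constant depends on the family but not on $J$. We choose $J(N)\to\infty$ so slowly that $C_{J(N)}N^{-1/3}\to0$.

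We are left with \eqref{pairing} for $z=Q_{N,j}$. Substitute $t=t_j+s/N$ and replace $x$ by $x+2s\omega_j$. This turns $Q_{N,j}$ into $e^{iN(\omega_j\cdot x+s)}G$, where $G=e^{i(s/N)\Delta}g_j$, and turns the integral into
\[
\iint\bigl[A_N|G|^2+B_Ne^{-2iN(\omega_j\cdot x+s)}\bar G^2\bigr]\,dx\,ds,
\]
with $A_N$ and $B_N$ evaluated at $(t_j+s/N,x+2s\omega_j)$. By \eqref{VQ}, the inner integral is $O_j(\langle s\rangle^{-2})$. For fixed $s$ we have $G\to g_j$ in $L^2$, and the term containing $B_N$ tends to zero by the Riemann--Lebesgue lemma. By dominated convergence, the limit is
\[
\iint K(|v(t_j,x+2s\omega_j)|^2)e^{-|x-y_j|^2}\,dx\,ds,
\]
which is the right side of \eqref{xray}.
\end{proof}

The quantity $K(|v|^2)$ involves both the unknown nonlinearity and the unknown solution. The next lemma separates them.

\begin{lemma}\label{L:separate}
Let $v$ and $\tilde v$ be scattering solutions for admissible $F$ and $\tilde F$, with the same nonzero Schwartz incoming state. If $K(|v|^2)=\tilde K(|\tilde v|^2)$ on $\R\times\R^d$, then $v=\tilde v$, and $F=\tilde F$ near $0$.
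\end{lemma}

\begin{proof}
Let $w=\tilde v-v$, $f=\tilde h-h$, and $a(t)=\|v(t)\|_{L^\infty}+\|\tilde v(t)\|_{L^\infty}$. By hypothesis,
\[
|(\tilde K-K)(|\tilde v|^2)|=|K(|v|^2)-K(|\tilde v|^2)|\lesssim a(t)\|w(t)\|_{L^\infty}.
\]
At each time, $|\tilde v|^2$ takes every value in $(0,\|\tilde v(t)\|^2_{L^\infty})$. Since $\tilde K-K=(\lambda f)'$, integration gives
\[
|f(\lambda)|+|\lambda f'(\lambda)|\lesssim a(t)\|w(t)\|_{L^\infty}\qtq{for}0\leq\lambda\leq\|\tilde v(t)\|_{L^\infty}^2.
\]
From $Pw=f(|\tilde v|^2)\tilde v+F(\tilde v)-F(v)$ and \eqref{H2}, we deduce that
\begin{equation}\label{gron}
\|Pw(t)\|_{H^1}\lesssim a(t)^2\|w(t)\|_{H^1}+a(t)\|w(t)\|_{W^{1,6}}.
\end{equation}

Let $p=6/d$. We claim that $a\in L^2\cap L^{p'}$. For $d=3$ this follows from \eqref{H2} and Sobolev embedding. For $d=2$, the bound \eqref{J} and the Gagliardo--Nirenberg inequality for $e^{-i|x|^2/4t}v$ give $\|v(t)\|_{L^{14}}\lesssim|t|^{-6/7}$. As $\|v\|_{L^\infty}\lesssim\|v\|_{L^{14}}^{7/8}\|v\|_{H^2}^{1/8}$, and likewise for $\tilde v$, we get $a(t)\lesssim\langle t\rangle^{-3/4}$. This proves the claim.

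Divide $\R$ into finitely many intervals on which $\|a\|_{L^2\cap L^{p'}}$ is small. Since $w_-=0$, the Strichartz estimate in $L^\infty_tH^1_x\cap L^p_tW^{1,6}_x$ and \eqref{gron} show that $w$ vanishes on each interval in turn. Hence $f(|v|^2)v=0$, and so $f$ vanishes near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Let $\mathcal A_n$ be the set of real $\tilde h\in C^1([0,\infty))$ such that $\tilde h(0)=0$, $|\tilde h'|\leq n$, and $\tilde h'$ is $n$-Lipschitz. This set is compact in $C^1_{\rm loc}$. Let $\mathcal B_n$ be the set of $u_-\in D_F\cap H^m$ for which there are $\tilde h\in\mathcal A_n$, a scattering solution $\tilde u$ for $\tilde F$, and a number $\lambda$ such that
\[
\tilde u_\pm=u_\pm,\qquad\|\tilde u\|_{Y\cap L^\infty_{t,x}}\leq n,\qquad0\leq\lambda\leq\|u\|^2_{L^\infty_{t,x}}-\tfrac1n,\qquad|\tilde h(\lambda)-h(\lambda)|\geq\tfrac1n.
\]
Every state for which the conclusion of the theorem fails lies in some $\mathcal B_n$, because $\tilde h$ may be made affine beyond the ranges of $|u|^2$ and $|\tilde u|^2$. It therefore suffices to show that each $\mathcal B_n$ is nowhere dense.

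Suppose instead that $\mathcal B_n$ is dense in a nonempty open set $\mathcal O\subset D_F\cap H^m$. By Proposition~\ref{P:generic}, we may fix $u_-\in\mathcal O\cap H^\infty$ whose solution $u$ is nondegenerate. Let $\Lambda=\|u\|^2_{L^\infty_{t,x}}$. Using Lemma~\ref{L:smooth}, shrink $\mathcal O$ around $u_-$ so that the corresponding solutions are bounded in $Y$ and have squared modulus at most $\Lambda+\frac1n$. Choose an open neighborhood $\mathcal U$ of $0$ in $H^m$, invariant under spatial translations, with $u_-+\mathcal U+\mathcal U\subset\mathcal O$.

We claim that for any $v_-,v'_-\in\mathcal U$, there is $\tilde h\in\mathcal A_n$ such that
\begin{equation}\label{far}
\max_{[0,\Lambda]}|\tilde h-h|\geq\tfrac1n
\end{equation}
and such that $S_{\tilde F}$ and $S_F$ are defined and equal at each of $u_-$, $v_-$ and $v'_-$. Moreover, the six solutions obey bounds in $Y\cap L^\infty_{t,x}$ that are independent of $v_-$ and $v'_-$.

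To see this, for each integer $L\geq1$ choose $\phi_L\in\mathcal B_n\cap\mathcal O$ within $H^2$-distance $1/L$ of
\[
u_-+v_-(\cdot-Le_1)+v'_-(\cdot+Le_1)\in\mathcal O.
\]
Let $\tilde h_L\in\mathcal A_n$ be the function provided by the definition of $\mathcal B_n$. It satisfies \eqref{far}, and so does any subsequential limit $\tilde h$. As $L\to\infty$, the functions $\phi_L$, $\phi_L(\cdot+Le_1)$ and $\phi_L(\cdot-Le_1)$ converge weakly in $H^2$ to $u_-$, $v_-$ and $v'_-$. By translation invariance, $S_{\tilde F_L}$ and $S_F$ agree at all three functions. Applying Lemma~\ref{L:weak} to both equations proves the claim.

Now fix a nonzero Schwartz function $v_-\in\mathcal U$. With $\psi_N$ as in Lemma~\ref{L:probe}, choose $\eps_N>0$ so that $v_-+\eps_N\psi_N\in\mathcal U$ and $\eps_N\psi_N\to0$ in the Schwartz topology. The claim, with $v'_-=v_-+\eps_N\psi_N$, provides functions $h_N\in\mathcal A_n$. Along a subsequence they converge to some $\tilde h\in\mathcal A_n$ that satisfies \eqref{far}. By Lemma~\ref{L:weak}, we have $u_-,v_-\in D_{\tilde F}$ and
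\begin{equation}\label{same}
S_{\tilde F}(u_-)=S_F(u_-).
\end{equation}

Let $v$ and $\tilde v$ be the solutions for $F$ and $\tilde F$ with incoming state $v_-$, and put
\[
\Theta=K(|v|^2)-\tilde K(|\tilde v|^2)\in C(\R;L^1).
\]
Apply Lemma~\ref{L:probe} to the sequence $F_N$ and to the constant sequence $F$. The left sides of \eqref{xray} are the same in the two cases, so
\[
\int\Theta(t_j,x)e^{-|\pi_j(x-y_j)|^2}\,dx=0\qtq{for all}j.
\]
By density and continuity, this holds with $(t_j,\omega_j,y_j)$ replaced by any $(t,\omega,y)$. Taking the Fourier transform in $y\in\omega^\perp$ shows that $\widehat{\Theta(t)}$ vanishes on $\omega^\perp$. These hyperplanes cover $\R^d$, so $\Theta=0$.

By Lemma~\ref{L:separate}, $\tilde F=F$ near $0$. In view of \eqref{same}, Theorem~\ref{T:nd} gives $\tilde h=h$ on $[0,\Lambda]$. This contradicts \eqref{far}, and so \eqref{conclusion} holds on a residual set. Whenever \eqref{conclusion} holds, $u$ solves both equations, and the two solutions coincide by Lemma~\ref{L:bounds}.
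\end{proof}

\section{Some special cases}\label{S:special}

The argument of \cite{KMV} uses Gaussians of every height, with widths tending to zero. We now check that Theorem~\ref{T:nd} applies to a single narrow Gaussian.

\begin{proposition}[Gaussian data]\label{P:gauss}
Let $F$ be smooth and admissible, and let $A>0$. If $\eps>0$ is small enough, then $u_-=Ae^{-|x|^2/4\eps^2}$ lies in $D_F$, its solution is nondegenerate, and $\|u\|_{L^\infty_{t,x}}=A+O(\eps^2)$.
\end{proposition}

\begin{proof}
The function $U(t,x)=u(\eps^2t,\eps x)$ should solve $PU=\eps^2F(U)$ with incoming state $Ae^{-|x|^2/4}$. For $|t|\geq1$, write
\[
U(t,x)=|t|^{-d/2}e^{i|x|^2/4t}V(s,y),\qtq{where}(s,y)=(-\tfrac1t,\tfrac xt).
\]
The equation becomes $PV=\eps^2s^{-2}h(|s|^d|V|^2)V$. Its nonlinearity is smooth for $s\in[0,1]$ and for $s\in[-1,0]$, and the incoming state prescribes Gaussian data at $s=0^+$. We solve successively on $s\in[0,1]$, on $t\in[-1,1]$, and on $s\in[-1,0]$, by contraction in $H^8\cap\langle x\rangle^{-8}L^2$. This produces a scattering solution.

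On these three slabs, $|U|^2$ and $|V|^2$ differ by $O(\eps^2)$ in $C^2$ from their values at $\eps=0$. Those values are $\rho_0(t,x)$ and $\rho_0(s,y)$, where
\[
\rho_0(t,x)=A^2\langle t\rangle^{-d}e^{-|x|^2/2\langle t\rangle^2}.
\]
For small $\eps$, there is thus a unique maximum point at every time, and the Hessian there is nondegenerate. For $|t|\geq1$ we have $M=|s|^d\max_y|V|^2$, and so
\[
s\partial_s\log M=d\langle s\rangle^{-2}+O(\eps^2)>0.
\]
For $|t|\leq1$, the function $M$ is $C^2$-close to $A^2\langle t\rangle^{-d}$. Hence $M'$ vanishes only where $M$ attains its maximum, and every other time is regular.
\end{proof}

Next we consider an observer who sees the solution outside a ball, which may be arbitrarily large. No prior knowledge of the nonlinearity near $0$ is then needed.

\begin{corollary}[Exterior measurements]\label{C:ext}
Let $F$ and $u$ be as in Theorem~\ref{T:nd}, and let $\tilde u$ be a scattering solution for an admissible $\tilde F$. If $\tilde u=u$ on $\R\times\{|x|>R\}$ for some $R$, then $\tilde u=u$ everywhere and \eqref{conclusion} holds.
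\end{corollary}

\begin{proof}
Free waves, and hence scattering solutions, tend to zero in $L^2(\{|x|\leq R\})$ as $t\to\pm\infty$. It follows that $\tilde u_\pm=u_\pm$, and also that $u$ does not vanish identically in the exterior region. That region is connected, so by \eqref{decay}, $|u|$ takes all small positive values there. Comparing the two equations in this region shows that $\tilde F=F$ near $0$. Now apply Theorem~\ref{T:nd}.
\end{proof}

Finally, we show that exceptional states exist. The construction is that of Carles \cite{Carles}; we add only the check that the solution is nondegenerate.

\begin{proposition}[An invisible state]\label{P:invisible}
Let $d=2$ and $F(u)=|u|^2u$. There is a nondegenerate scattering solution for which $u_-$ is Schwartz and $S_F(u_-)=u_-$. This event does not distinguish $F$ from $\tilde F=0$.
\end{proposition}

\begin{proof}
The lowest eigenvalue of $-\Delta+\frac14|y|^2$ on $\R^2$ is $1$. Hence the functional
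\[
\int|\nabla\psi|^2+(\tfrac14|y|^2-3)\psi^2+\tfrac12\psi^4\,dy
\]
has a nonzero minimizer. By rearrangement we may take it to be nonnegative, radial and nonincreasing. It is a Schwartz solution of $\Delta\psi=(\frac14|y|^2+\psi^2-3)\psi$. By the lens transform,
\[
u(t,x)=\langle t\rangle^{-1}\exp\Bigl(\frac{it|x|^2}{4\langle t\rangle^2}-3i\arctan t\Bigr)\psi\Bigl(\frac x{\langle t\rangle}\Bigr)
\]
is a scattering solution. In both time directions it is asymptotic in $L^2$ to the same expression, namely $\frac ite^{i|x|^2/4t}\psi(x/t)$. Thus $u_+=u_-$, and this state is Schwartz.

If $\Delta\psi(0)=0$, then $\psi(0)^2=3$ and $\psi=\psi(0)+O(|y|^4)$. The equation would give $\Delta\psi>0$ for small $y\neq0$, contrary to monotonicity. So the origin is the only maximum point of $\psi$, and the Hessian there is nondegenerate. As $M(t)=\psi(0)^2\langle t\rangle^{-2}$, every $t\neq0$ is regular.
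\end{proof}

\end{document}
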